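\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lu}{\mathbf{L}^1}
\newcommand{\Li}{\mathbf{L}^\infty}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\W}[1]{\mathbf{W}^{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dive}{div}

\title{Hyperbolic Balance Laws with a Rough Non Local Source}
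\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a strictly hyperbolic system of balance laws is locally well posed in $\BV$ for every $\Lu$-Lipschitz, possibly non local, source if and only if no characteristic speed vanishes. If one speed vanishes and the source is also bounded, it suffices to control the total variation of its resonant component. The characteristic fields are arbitrary, and the data may have large total variation provided their jumps are small. Uniqueness holds among all Liu admissible solutions with locally small variation.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 35L45, 76N15

\medskip
\noindent\textit{Key words and phrases:} Balance Laws, Non Local Sources, Resonance, Vanishing Viscosity.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for the $n\times n$ system
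\begin{equation}\label{eq:main}
\partial_t u+\partial_x f(u)=G(u),
\end{equation}
where $f$ is strictly hyperbolic and $G$ is a possibly non local operator with values in $\Lu$. Colombo and Guerra \cite[Theorem~1.2]{CG} proved that \eqref{eq:main} is well posed, locally in time, for data with small total variation. They assume that each field is genuinely nonlinear or linearly degenerate, that $G$ is $\Lu$-Lipschitz, and that
\begin{equation}\label{eq:old}
\tv(G(u))\le L_2\,\tv(u)+L_3 .
\end{equation}
Their operator splitting needs \eqref{eq:old}, since $u+t\,G(u)$ has to stay in $\BV$. Here we determine the fluxes for which \eqref{eq:old} can be dropped: they are exactly those with $\det Df\neq0$. We also remove the assumption on the fields, and we replace small total variation by small jumps.

The theory in \cite{CG} was extended to dissipative sources and to boundary value problems in \cite{CG2,CG3}. More general fluxes are treated in \cite{ACM,Ch}, for regular local sources. Under the non resonance condition $\det Df\ne0$, sources that are rough in $x$ appear in \cite{AGG,CGH,GMS}, following \cite{Liu}. These last results are global in time, but they require genuinely nonlinear or linearly degenerate fields, and local sources dominated by a small integrable function or measure. Uniqueness of admissible solutions without extra regularity conditions was proved for $G=0$ in \cite{BDL,BG}.

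Our construction is by vanishing viscosity, and rests on two observations.
\begin{enumerate}[{\it i)}]
\item If $G$ is Lipschitz, then $t\mapsto G(u(t))$ is Lipschitz in $\Lu$ along any $\BV$ solution. For a wave with non zero speed, this regularity in $t$ can replace regularity in $x$. As in \cite{Liu,AGG}, waves have to be measured relative to a steady profile.
\item The viscous estimates of Bianchini and Bressan \cite{BB} can be obtained in a basis that diagonalizes the ordinary differential operator $Df(u)-\partial_x$. This basis depends non locally on $u$. In it, all interaction terms share one bilinear form, which accommodates rough sources.
\end{enumerate}

To state the results, let $\Omega\subseteq\R^n$ be open, with $0\in\Omega$. We write $\norm{\cdot}_p$ for the $\mathbf{L}^p$ norm and, for positive $M$ and $\ell$,
\[
\cU_M=\{u\in\Lu(\R;\Omega):\tv(u)\le M\},\qquad
\tv_\ell(u)=\sup_{a\in\R}\tv(u;\,]a,a+\ell[\,).
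\]
On the flux we require only
\begin{description}
\item[(F)] $f\in\Ck4(\Omega;\R^n)$, and $Df(u)$ has real eigenvalues $\lambda_1(u)<\dots<\lambda_n(u)$.
\end{description}
Since $\Omega$ can be shrunk to a neighborhood of the compact set $K$ below, we also take $Df$ bounded and Lipschitz. The source satisfies \emph{one} of the following conditions, for some $M>0$, large or small.
\begin{description}
\item[(G1)] $\det Df\neq0$ on $\Omega$, and $G\colon\cU_M\to\Lu(\R;\R^n)$ is $\Lu$-Lipschitz.
\item[(G2)] $G(u)=G_0(u)+Df(u)\,H(u)$, where $G_0,H\colon\cU_M\to\Lu(\R;\R^n)$ are $\Lu$-Lipschitz, and $\tv(G_0(u))$ and $\norm{H(u)}_\infty$ are bounded on $\cU_M$.
\end{description}
The sources in \cite{CG} are those satisfying \textbf{(G2)} with $H=0$. In general, \textbf{(G2)} constrains the variation of the resonant component alone.

\begin{proposition}\label{prop:G}
Assume that $\lambda_j\neq0$ on $\Omega$ for all $j\ne k$, and call $\pi_j(u)$ the spectral projections of $Df(u)$. Let $G$ be $\Lu$-Lipschitz, with $\norm{G(u)}_\infty$ and $\tv(\pi_k(u)G(u))$ bounded on $\cU_M$. Then \textbf{(G2)} holds, with $\Omega$ replaced by any relatively compact open subset containing $0$.
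\end{proposition}

Let $k\in\Ck0([0,T];\Lu)$. A \emph{$\BV$ solution} of $\partial_tu+\partial_xf(u)=k$ is a distributional solution with values in a compact subset of $\Omega$, such that $u-u(0)\in\Ck0([0,T];\Lu)$ and $\sup_t\tv(u(t))<\infty$. It is \emph{admissible} if, for a.e.\ $t$, each jump $(u^-,u^+)$ of $u(t)$ satisfies Liu's condition: its speed does not exceed that of any shock joining $u^-$ to an intermediate state on the shock curve from $u^-$ to $u^+$. For \eqref{eq:main}, we take $k(t)=G(u(t))$.

\begin{theorem}\label{thm:main}
Let $f$ satisfy \textbf{(F)} and let $K\subset\Omega$ be compact, with $0\in K$. There are positive $\delta_0,\delta_1,C_0$, depending only on $f$ and $K$, with the following property. Let $G$ satisfy \textbf{(G1)} or \textbf{(G2)}, let $\ell>0$, and define the closed domains
\begin{align*}
\cD&=\{u\in\cU_{M/C_0}: u(\R)\subseteq K,\ \tv_\ell(u)\le\delta_0\},\\
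\widehat\cD&=\{u\in\cU_M: \textstyle\sup_x\dist(u(x),K)\le\delta_1,\ \tv_\ell(u)\le\delta_1\}.
\end{align*}
For every $\bar u\in\cD$ there are positive $T,r,\cL$ such that, for all $u,v\in\cD$ within $\Lu$ distance $r$ of $\bar u$:
\begin{enumerate}[(1)]
\item \eqref{eq:main} has an admissible solution $t\mapsto F_tu\in\widehat\cD$ on $[0,T]$, with $F_0u=u$. It satisfies the entropy inequality for every $\Ck2$ convex entropy;
\item every admissible solution on $[0,T']\subseteq[0,T]$ with datum $u$ and values in $\widehat\cD$, possibly for a smaller $\ell$, coincides with $F_tu$. In particular, $F_tF_su=F_{t+s}u$ whenever both sides are defined;
\item for $t,s\in[0,T]$,
\[
\norm{F_tu-F_tv}_1\le\cL\norm{u-v}_1,\qquad
\norm{F_tu-F_su}_1\le\cL\,(1+\norm{u}_1)\,|t-s|;
\]
\item if $S$ is the vanishing viscosity semigroup of $\partial_tu+\partial_xf(u)=0$, then for every $t\in[0,T[$
\[
\lim_{\theta\to0+}\frac1\theta\norm{F_{t+\theta}u-S_\theta F_tu-\theta\,G(F_tu)}_1=0 .
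\]
\end{enumerate}
If \textbf{(G2)} holds with $H=0$, one can take $r=+\infty$.

Moreover, if $\tilde f$ also satisfies \textbf{(F)}, the constants can be chosen so that, for every continuous $\tilde G\colon\widehat\cD\to\Lu$ and every admissible solution $w\colon[0,T]\to\widehat\cD$ of $\partial_tw+\partial_x\tilde f(w)=\tilde G(w)$,
\begin{equation}\label{eq:dep}
\begin{split}
\norm{F_tu-w(t)}_1\le\cL\Big(&\norm{u-w(0)}_1+t\,\|Df-D\tilde f\|_\infty\\
&+\int_0^t\|G(w(s))-\tilde G(w(s))\|_1\,ds\Big).
\end{split}
\end{equation}
\end{theorem}

In (4), $S$ is extended to $\widehat\cD$, for small times, by finite propagation speed; see \S~\ref{sec:conv}. Every $u\in\Lu(\R;K)\cap\BV$ whose jumps are smaller than $\delta_0$ lies in $\cD$, for small $\ell$ and large $M$. For local existence with large data when $G=0$, see \cite{Sch}. Choosing $M$ small and $H=0$, one recovers the well posedness in \cite{CG}, with an existence time independent of the $\Lu$ norm of the datum.

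The condition $\det Df\ne0$ in \textbf{(G1)} cannot be omitted, whatever the flux.

\begin{theorem}\label{thm:res}
Let $f$ satisfy \textbf{(F)} and let $\det Df(u_*)=0$ for some $u_*\in K$. Consider \eqref{eq:main} with a constant source $G\equiv g$ and any datum equal to $u_*$ on $[0,1]$.
\begin{enumerate}[(1)]
\item Let $\omega$ be a concave modulus of continuity, with $\omega(h)/h\to\infty$ as $h\to0$. There is a $g$ supported in $[0,1]$, with $|g(x)-g(y)|\le\omega(|x-y|)$, for which no admissible solution $[0,T]\to\widehat\cD$ exists, for any positive $T,M,\ell$.
\item Let $0<\alpha<1/2$. There is a $g\in\Ck{0,\alpha}$ supported in $[0,1]$ for which no $\BV$ solution, admissible or not, exists on any interval $[0,T]$.
\end{enumerate}
\end{theorem}

Thus, for connected $\Omega$, \emph{equation \eqref{eq:main} has a local $\BV$ solution for all Lipschitz $G\colon\Lu\to\Lu$ and all data in $\Ck\infty_c(\R;\Omega)$ if and only if $\det Df\ne0$ on $\Omega$.} A compactly supported Lipschitz $g$ satisfies \textbf{(G2)}, so the range of moduli in (1) is optimal. That resonance or rough sources can destroy $\BV$ bounds is known for scalar equations, see \cite{ABBCN,IT}.

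The Lipschitz condition in \textbf{(G1)} cannot be weakened to a H\"older one. Take $n=1$, $f(u)=u$ and $G(u)=g(\cdot-\int u)$, where $g$ is compactly supported, H\"older continuous of every order less than $1$, not in $\BV$, and $\int g=1$. Then $G$ is H\"older continuous in $\Lu$ of every such order. A solution with datum $0$ has $\int u(t)=t$, hence $u(t,x)=t\,g(x-t)$, which is not in $\BV$.

Section~\ref{sec:appl} gives some examples. All proofs are in Section~\ref{sec:tech}.

\section{Applications and Extensions}\label{sec:appl}

In the first two examples the convective part is the Euler system for a polytropic gas, with density $\rho$, velocity $v$, internal energy $e$, pressure $p$, temperature $\vartheta$ and sound speed $c$. The unknown $u$ is the deviation of $(\rho,\rho v,\rho e+\rho v^2/2)$ from a constant reference state.

\subsection{A Radiating Gas in a Heterogeneous Medium}

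Let the absorption coefficient $a(x)$ be measurable and bounded between two positive constants. The radiative heat flux $q$ solves $\partial_xq=a\,(b\,\vartheta^4-J)$, $\partial_xJ=-a\,q$, where $b>0$. The source in the energy equation is then
\[
-\partial_xq=b\,a(x)\left(\frac12\int_\R e^{-\left|\int_x^ya\right|}\,a(y)\,\vartheta^4(y)\,dy-\vartheta^4(x)\right).
\]
For constant $a$ this is the model in \cite[\S~2.1]{CG}. The source vanishes at constant states and is $\Lu$-Lipschitz, but in general it violates \eqref{eq:old}. Condition \textbf{(G1)} holds in every relatively compact region of states where $v\notin\{0,\pm c\}$.

\subsection{A Gas in a Rough Force Field}

A force $\phi[u]$ per unit mass gives $G(u)=\phi[u]\,(0,\rho,\rho v)$. Assume that $\phi\colon\cU_M\to\Lu$ is Lipschitz and bounded in $\Li$. An example is $\phi[u]=\phi_0+a\,(Q*(\rho-\bar\rho))$, where $\bar\rho$ is the reference density, $\phi_0\in\Lu\cap\Li$, $a\in\Li$ and $Q\in\Lu$. Differentiating the flux at constant momentum and specific entropy, we find $G(u)=Df(u)H(u)$ with
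\[
H(u)=\frac{\rho\,\phi[u]}{c^2-v^2}\left(1,\ 0,\ e+\frac p\rho-\frac{v^2}2\right).
\]
So \textbf{(G2)} holds in every relatively compact subsonic region. This includes a gas at rest, which is a resonant state.

\subsection{Local Sources}

Let $g(x,u)$ be measurable in $x$ and uniformly Lipschitz in $u$, with $g(\cdot,0)\in\Lu$. If $\det Df\ne0$, then $G(u)=g(\cdot,u)$ satisfies \textbf{(G1)}. Thus condition \textbf{(g2)} of \cite[\S~2.3]{CG} is not needed. Our result is local in time and does not contain those in \cite{AGG,GMS}. On the other hand, it requires neither smallness of $g$ nor integrability of $D_ug$ in $x$.

\subsection{Time Dependent Sources}

The operators in \textbf{(G1)} or \textbf{(G2)} may depend on $t$, provided they are Lipschitz in $(t,u)$ and the other bounds are uniform in $t$. The proof in \S~\ref{sec:fixed} applies with $1+\Lambda$ in place of $\Lambda$ in the bounds on the forcing, and yields a two parameter process.

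\section{Technical Proofs}\label{sec:tech}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
Set $G_0=\pi_kG$ and $H=\sum_{j\ne k}\lambda_j^{-1}\pi_jG$. Both have the form $m(u)G(u)$ with $m$ bounded and Lipschitz, and
\[
\norm{m(u)G(u)-m(w)G(w)}_1\le\norm{m}_\infty\norm{G(u)-G(w)}_1+\Lip(m)\norm{G(w)}_\infty\norm{u-w}_1 .\qedhere
\]
\end{proof}

Below, $C$ denotes constants that depend only on $f$ and $K$. All statements hold for $\delta\le\delta_*$, where $\delta_*>0$ depends only on $f$ and $K$ and is reduced finitely many times. Let $K^\delta\subset\Omega$ be the closed $\delta$-neighborhood of $K$, and
\begin{align*}
\cB(\delta)&=\{w\in\BV(\R;K^\delta):\tv(w)\le\delta\},\\
\cB^\eps(\delta)&=\{w\in\cB(\delta):w'\in\W{2,1},\ \norm{w'}_1+\eps\norm{w''}_1\le\delta\},\\
\cB_\ell(\delta)&=\{w\in\BV(\R;K^\delta):\tv_\ell(w)\le\delta\}.
\end{align*}
These functions need not be integrable. Mollification at scale $\eps$ maps $\cB(\delta)$ into $\cB^\eps(C\delta)$. For a possibly unbounded interval $I=\,]a,b[$, we put $I_t=\,]a+\hat\lambda t,b-\hat\lambda t[$. Here $\hat\lambda$ is a large constant, depending only on $f$ and $K$, which exceeds all wave speeds. Finally, $w^I$ equals $w$ on $I$ and is extended by the constants $w(a+)$ and $w(b-)$.

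\subsection{Convective Part}\label{sec:conv}

\begin{proposition}\label{prop:BB}
For $w,\tilde w\in\cB(\delta)$, the equation $u_t+f(u)_x=\eps u_{xx}$ has global solutions $S^\eps_tw$, $S^\eps_t\tilde w$, and
\[
\tv(S^\eps_tw)\le C\,\tv(w),\qquad\norm{S_t^\eps w-S_t^\eps\tilde w}_1\le C\norm{w-\tilde w}_1 .
\]
As $\eps\to0$, $S_t^\eps w$ converges in $\Lu_{loc}$ to a $\BV$ solution $S_tw$ of $u_t+f(u)_x=0$. The semigroup $S$ is invariant under translations and hyperbolic rescaling, and
\begin{equation}\label{eq:Sloc}
\norm{S_tw-S_t\tilde w}_{\Lu(I_t)}\le C\norm{w-\tilde w}_{\Lu(I)} .
\end{equation}
A single travelling jump in $\cB(\delta)$ that satisfies the Rankine--Hugoniot relations is a trajectory of $S$ if and only if it satisfies Liu's condition.
\end{proposition}

See \cite[Theorem~1 and \S\S~13--14]{BB} and \cite{Bi}; see also \cite[\S~1]{BDL}, where this theory is recalled for fluxes of finite regularity. We use the error formula \cite[Theorem~2.9]{Br} in the following form. If $v(t)\in\cB(\delta)$ is a regular solution of $v_t+f(v)_x=\eps v_{xx}+k$, then
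\begin{equation}\label{eq:err}
\norm{v(t)-S^\eps_tv(0)}_1\le C\int_0^t\norm{k(s)}_1ds .
\end{equation}

\begin{lemma}\label{lem:cover}
For $w\in\cB_\ell(\delta)$ there are open intervals $I^0,\dots,I^N$, with $N\le\tv(w)/\delta$ and $\tv(w;I^\alpha)\le6\delta$, such that each point lies in at most three of them. If $\hat\lambda t\le\ell/8$, each interval of length $\ell$ is contained in some $I^\alpha_t$.
\end{lemma}

\begin{proof}
Let $x_0=-\infty$. Let $x_{\alpha+1}$ be the least multiple of $\ell$ with $|Dw|(]x_\alpha,x_{\alpha+1}])\ge\delta$, or $+\infty$ if there is none. Take $I^\alpha=\,]x_\alpha-\ell,x_{\alpha+1}+\ell[$.
\end{proof}

For $w\in\cB_\ell(\delta)$ and $\hat\lambda t\le\ell/8$, define $S_tw=S_tw^{I^\alpha}$ on $I^\alpha_t$. By \eqref{eq:Sloc}, this is consistent and independent of the covering. Let $\tilde S$ correspond to a second flux $\tilde f$. Apply \eqref{eq:err} to the viscous solutions $v$ with flux $\tilde f$ and mollified data $w^{I^\alpha}$, so that $k=(Df-D\tilde f)(v)\,v_x$. Letting $\eps\to0$ and summing over $\alpha$, we get, as in \cite[\S~16]{BB},
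\begin{equation}\label{eq:flux}
\|S_tw-\tilde S_tw\|_1\le\tilde C\,t\,\tv(w)\,\|Df-D\tilde f\|_\infty
\end{equation}
for small $t$, where $\tilde C$ also involves the constant in the variation bound for $\tilde f$.

A $\BV$ solution $u$ of $u_t+f(u)_x=k$ is Lipschitz in time in the $\Lu$ distance, by the equation. By \cite[Theorem~2.6]{Br}, for a.e.\ $\tau$ and \emph{every} $\xi$ there is a speed $\lambda$ such that, setting $U(t,x)=u(\tau,\xi\pm)$ for $\pm(x-\lambda t)>0$,
\begin{equation}\label{eq:blow}
\int_{-R\theta}^{R\theta}|u(\tau+\theta,\xi+x)-U(\theta,x)|\,dx=o(\theta)\quad\text{as }\theta\to0+,\text{ for all }R>0 .
\end{equation}
Since $k\in\Ck0([0,T];\Lu)$, the rescaled sources $\theta\,k(\tau+\theta t,\xi+\theta x)$ tend to $0$ in $\Lu_{loc}$. So $U$ satisfies the Rankine--Hugoniot relations.

The next proposition adapts the Lebesgue point argument of \cite{BG,BDL}.

\begin{proposition}\label{prop:tangent}
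A $\BV$ solution $u$ of $u_t+f(u)_x=k$ with values in $\cB_\ell(\delta)$ is admissible if and only if, for a.e.\ $\tau$,
\begin{equation}\label{eq:tangent}
\norm{u(\tau+\theta)-S_\theta u(\tau)-\theta\,k(\tau)}_1=o(\theta)\qquad\text{as }\theta\to0+ .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\tau$ such that \eqref{eq:blow} holds. On $[\xi-R\theta,\xi+R\theta]$, the $\Lu$ norm of $\theta k(\tau)$ is $o(\theta)$. By \eqref{eq:Sloc}, so is that of $S_\theta u(\tau)-(S_\theta U(0))(\cdot-\xi)$. By scale invariance, \eqref{eq:tangent} holds on all these intervals if and only if $U$ is a trajectory of $S$, that is, if and only if $U$ satisfies Liu's condition. In particular, \eqref{eq:tangent} implies admissibility.

Conversely, let the jumps of $u(\tau)$ be admissible, and let $\tau$ also be a Lebesgue point of $t\mapsto\tv(u(t))$. Call a bounded function $e\ge0$ \emph{negligible} if $\int_0^\theta e=o(\theta)$. Given $\eta>0$, choose finitely many points $x_\alpha$ such that, on each complementary open interval $J^\alpha$, we have $m_\alpha=\tv(u(\tau);J^\alpha)\le\eta$. For small $\theta$, the line is the disjoint union of the intervals $J^\alpha_\theta$ and $Z^\alpha_\theta=[x_\alpha-\hat\lambda\theta,x_\alpha+\hat\lambda\theta]$. We have just shown that the $Z_\theta^\alpha$ contribute $o(\theta)$ to \eqref{eq:tangent}.

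By lower semicontinuity and by \eqref{eq:blow},
\[
\liminf_{\theta\to0}|Du(\tau+\theta)|(J^\alpha_\theta)\ge m_\alpha,\qquad
\liminf_{\theta\to0}|Du(\tau+\theta)|(Z^\alpha_\theta)\ge|Du(\tau)|(\{x_\alpha\}).
\]
The right hand sides add up to $\tv(u(\tau))$. Since $\tau$ is a Lebesgue point, it follows that $\tv(u(\tau+\theta);J^\alpha_\theta)\le m_\alpha+e(\theta)$, with $e$ negligible. Let $u_\alpha$ be a value of $u(\tau)$ in $J^\alpha$, and $A_\alpha=Df(u_\alpha)$. By continuity in $\Lu$, after enlarging $e$ we have $|u(\tau+\theta)-u_\alpha|\le2m_\alpha+e(\theta)$ on $J^\alpha_\theta$. Therefore, with another negligible $e$,
\[
\tv\big(f(u(\tau+\theta))-A_\alpha u(\tau+\theta);J_\theta^\alpha\big)\le C\,m_\alpha^2+e(\theta).
\]
The same bound holds for $v(\tau+\theta)=S_\theta u(\tau)$, whose variation on $J^\alpha_\theta$ is at most $Cm_\alpha$ by Proposition~\ref{prop:BB}. The difference $d=u-v$ vanishes at time $\tau$ and solves
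\[
d_t+A_\alpha d_x=k-(f(u)-A_\alpha u)_x+(f(v)-A_\alpha v)_x .
\]
Integrate along the characteristics of $A_\alpha$. Since translations are continuous in $\Lu$, the contribution of $k$ is $\theta k(\tau)+o(\theta)$. Hence
\[
\norm{d(\tau+\theta)-\theta k(\tau)}_{\Lu(J^\alpha_\theta)}\le C\,\theta\,m_\alpha^2+o(\theta).
\]
As $\sum m_\alpha^2\le\eta\,\tv(u(\tau))$ and $\eta$ is arbitrary, \eqref{eq:tangent} follows.
\end{proof}

\subsection{A Non Local Decomposition}

Fix $\kappa>0$ such that, on $K^{\delta_*}$, $|\lambda_i-\lambda_j|\ge4\kappa$ for $i\ne j$. If $\det Df\ne0$ on $\Omega$, we also require $|\lambda_i|\ge4\kappa$. Set $E(x)=e^{-\kappa|x|}$.

The next lemma uses the classical Riccati reduction of a linear system with exponential dichotomies, see \cite{Co}. It replaces the center manifold decomposition of \cite{BB}. What matters is that \emph{the same kernel} appears in both formulas in \eqref{eq:kernel}.

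\begin{lemma}\label{lem:frame}
There is an $\eta>0$ with the following property. Let $u^0\in K^{\delta}$, and let $u$ satisfy $|u-u^0|\le\eta$ and $|u_x|\le\eta$ on $[0,\tau]\times\R$, with $u_t,u_x\in\Ck0([0,\tau];\W{1,1})$. Set $A=Df(u)$. Then there are vectors $r_i(t,x)$ and scalars $\mu_i(t,x)$, of class $\Ck1$, such that the matrix $(r_1,\dots,r_n)$ and its inverse are bounded by $C$,
\begin{equation}\label{eq:frame}
A\,r_i-r_{i,x}=\mu_i\,r_i,\qquad|\mu_i-\lambda_i(u^0)|\le\kappa/2,\qquad|\mu_{i,x}|\le C,
\end{equation}
and, for suitable matrices with $|\mathcal K_i(t,x,y)|\le C\,E(x-y)$,
\begin{equation}\label{eq:kernel}
r_{i,t}=\int\mathcal K_i(t,x,y)\,u_t(t,y)\,dy,\qquad
r_{i,x}=\int\mathcal K_i(t,x,y)\,u_x(t,y)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Use a basis $e_1,\dots,e_n$ of eigenvectors of $Df(u^0)$, and set $B=A-Df(u^0)$. We look for $r_i=e_i+p$, where $p$ has zero $i$-th component, and put $\mu_i=(Ar_i)_i$. The equation in \eqref{eq:frame} becomes
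\[
p_x=Dp+Q(B,p),\qquad Q(B,p)=B(e_i+p)-\big(B(e_i+p)\big)_i\,(e_i+p),
\]
with $D=\mathrm{diag}(\lambda_j(u^0)-\lambda_i(u^0))_{j\neq i}$. On bounded functions, the inverse of $\partial_x-D$ is the convolution with a kernel $\Gamma$ such that $|\Gamma(x)|\le Ce^{-4\kappa|x|}$. Since $|B|\le C\eta$, the map $p\mapsto\Gamma*Q(B,p)$ is a contraction on the unit ball of the space of bounded continuous functions. Its fixed point satisfies $|p|\le C\eta$, and is a $\Ck1$ function of $u(t,\cdot)$ in the uniform norm.

The derivative $\dot p$ in a direction $\dot u$ solves
\[
\dot p=\Gamma*\big(Q(D^2f(u)\dot u,p)+Q_p(B,p)\,\dot p\big),\qquad|Q_p(B,p)|\le C\eta .
\]
Since $|\Gamma|*E\le CE$, for small $\eta$ the Neumann series gives $\dot p(x)=\int\mathcal K_i(t,x,y)\,\dot u(y)\,dy$, with $|\mathcal K_i|\le CE(x-y)$. The choice $\dot u=u_t$ gives the first formula in \eqref{eq:kernel}. The map $u(t,\cdot)\mapsto p$ commutes with translations, so $\dot u=u_x$ gives the second. The remaining bounds follow.
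\end{proof}

For a scalar function $z\in\Ck0([0,\tau];\W{1,1})$, define
\[
J_iz=\mu_iz-z_x,\qquad[z]_i=\norm{z(0)}_1+\norm{z_t+(J_iz)_x}_{\Lu([0,\tau]\times\R)} .
\]
The functionals used to prove \eqref{eq:bil} below are variants of the transversal interaction functional and of the area functional in \cite[\S\S~7--8]{BB}. Time integrals are over $[0,\tau]$, and constants do not depend on $\tau$.

\begin{lemma}\label{lem:scalar}
Let $z,v,w\in\Ck0([0,\tau];\W{1,1})$, with $w=J_jv$ and with $[z]_i$, $[v]_j$, $[w]_j$ finite. Then
\begin{equation}\label{eq:mass}
\sup_t\norm{z(t)}_1\le[z]_i,\qquad\int\norm{J_iz}_1dt\le C(1+\tau)\,[z]_i ,
\end{equation}
\begin{equation}\label{eq:bil}
\iiint E(x-y)\,\big|J_iz(x)\,v(y)-z(x)\,w(y)\big|\,dx\,dy\,dt\le C\,[z]_i\,\big([v]_j+[w]_j\big).
\end{equation}
If $\det Df\ne0$ on $\Omega$, then also
\begin{equation}\label{eq:cross}
\sup_y\iint E(x-y)\,\big(|z|+|J_iz|\big)(t,x)\,dx\,dt\le C\,[z]_i .
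\end{equation}
\end{lemma}

\begin{proof}
\emph{1. Two parabolic estimates.} Let $Z\in\Ck0([0,\tau];\W{1,1}(\R^d))$, $d=1,2$, solve
\[
Z_t+\dive(aZ)-\Delta Z=\Sigma\in\Lu,\qquad|a|+|\dive a|\le C,
\]
and put $[Z]=\norm{Z(0)}_1+\norm\Sigma_1$. Kato's inequality gives $|Z|_t+\dive(a|Z|)-\Delta|Z|\le|\Sigma|$. Hence $\norm{Z(t)}_1\le[Z]$ and, for every bounded Lipschitz $\varphi\ge0$,
\begin{equation}\label{eq:kato}
\iint\big(\nabla|Z|-a|Z|\big)\cdot\nabla\varphi\le\norm\varphi_\infty[Z].
\end{equation}
Next, let a weight $0<e\le1$ satisfy $e(X)\le\exp(2\kappa|X-Y|)\,e(Y)$. We claim that
\begin{equation}\label{eq:grad}
\iint e\,|\nabla Z|\le C\,[Z]+C\iint e\,|Z| .
\end{equation}
Indeed, write $Z_t-\Delta Z+\nu Z=\Sigma+(\nu-\dive a)Z-a\cdot\nabla Z$, and let $\Gamma_\nu$ be the heat kernel multiplied by $\exp(-\nu t)$. The number $c_\nu=\int_0^\infty\!\int|\nabla\Gamma_\nu|\exp(2\kappa|X|)\,dX\,dt$ tends to $0$ as $\nu\to\infty$. By Duhamel's formula,
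\[
\iint e\,|\nabla Z|\le c_\nu\Big([Z]+(\nu+C)\iint e\,|Z|+C\iint e\,|\nabla Z|\Big),
\]
and \eqref{eq:grad} follows by fixing a large $\nu$. With $Z=z$ and $e=1$ we obtain \eqref{eq:mass}.

\emph{2. Proof of \eqref{eq:cross}.} Suppose $\mu_i\ge3\kappa$, the case $\mu_i\le-3\kappa$ being symmetric. For $\varphi(x)=\int_{x-y}^\infty E$ we have $\mu_i\varphi'+\varphi''\le-2\kappa E(x-y)$. Integrate by parts in \eqref{eq:kato}, and then use \eqref{eq:grad} with $e=E(x-y)$.

\emph{3. Proof of \eqref{eq:bil} for $i\ne j$.} The products $Z=z(x)v(y)$ and $\tilde Z=z(x)w(y)$ are as in Step~1, with $d=2$ and $a=(\mu_i(x),\mu_j(y))$. Moreover $[Z]+[\tilde Z]\le C[z]_i([v]_j+[w]_j)$. Suppose $i>j$, the other case being symmetric. For $\varphi=\int_{x-y}^\infty E$,
\[
a\cdot\nabla\varphi+\Delta\varphi\le(-3\kappa+2\kappa)\,E(x-y).
\]
Thus \eqref{eq:kato} and \eqref{eq:grad} bound the integral of $E(x-y)(|Z|+|\nabla Z|+|\tilde Z|)$. The expression inside the modulus in \eqref{eq:bil} equals $\mu_i(x)Z-Z_x-\tilde Z$.

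\emph{4. Proof of \eqref{eq:bil} for $i=j$.} Now take
\[
Z=z(x)v(y)-v(x)z(y),\qquad\tilde Z=z(x)w(y)-w(x)z(y).
\]
They are as in Step~1, with $a=(\mu_i(x),\mu_i(y))$, and $[Z]+[\tilde Z]$ is bounded as before. Since $w=J_iv$, again
\[
J_iz(x)\,v(y)-z(x)\,w(y)=\mu_i(x)Z-Z_x-\tilde Z .
\]
For $\varphi=1-E(x-y)$ and $x\ne y$, we have $a\cdot\nabla\varphi+\Delta\varphi\le(\kappa^2-2\kappa^2)E(x-y)$. Both $Z$ and $\tilde Z$ vanish on the diagonal, so integrating by parts in \eqref{eq:kato} produces no term there. We conclude as in Step~3.
\end{proof}

\subsection{Viscous Approximations}

A \emph{forcing} is a triple $\cG=(g,\gamma,\beta)$ of maps $[0,T]\to\Lu(\R;\R^n)$, with $g$ continuous and $\gamma,\beta$ Lipschitz. We require that $\gamma=0$ unless $\det Df\ne0$ on $\Omega$. Set
\begin{align*}
\cG(t,u)&=g(t)+\gamma(t)+Df(u)\,\beta(t),\\
|\cG|&=\norm{\gamma(0)}_1+\norm{\beta(0)}_1+T\Big(\Lip\gamma+\Lip\beta+\sup_t\tv(g(t))+\norm\beta_\infty\Big).
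\end{align*}
Restricting $\cG$ to a subinterval does not increase $|\cG|$. For $\eps\le\min\{1,T\}$, let $g^\eps,\gamma^\eps,\beta^\eps$ be mollifications in $x$ at scale $\sqrt\eps$. We denote by $P^\eps(t,s)w$ the solution at time $t$ of
\begin{equation}\label{eq:visc}
u_t+f(u)_x=\eps u_{xx}+g^\eps+\gamma^\eps+Df(u)\beta^\eps-\eps\beta^\eps_x,\qquad u(s)=w .
\end{equation}

\begin{theorem}\label{thm:visc}
Let $|\cG|\le\delta$ and $w,\tilde w\in\cB^\eps(\delta)$. Then $P^\eps(t,s)w$ is defined for $0\le s\le t\le T$, lies in $\cB^\eps(C\delta)$, and
\begin{align}
\tv(P^\eps(t,s)w)&\le C\big(\norm{w'}_1+\eps\norm{w''}_1+|\cG|\big),\label{eq:vtv}\\
\norm{\partial_tP^\eps(t,s)w}_1&\le C\delta+\norm{g(t)}_1 .\label{eq:vtime}
\end{align}
Moreover, for every bounded interval $I$,
\begin{equation}\label{eq:vlip}
\norm{P^\eps(t,s)w-P^\eps(t,s)\tilde w}_{\Lu(I_{t-s})}\le C\norm{w-\tilde w}_{\Lu(I)}+C\sqrt\eps\,(1+|I|).
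\end{equation}
\end{theorem}

\begin{proof}
\emph{1. Rescaling.} Move the initial time to $0$, and rescale $t$ and $x$ so that the viscosity is $1$. The new time interval has length at most $T/\eps$. We still write $g,\gamma,\beta$ for the mollified and rescaled data, which now carry a factor $\eps$. The mollification scale has become $\eps^{-1/2}\ge1$. Hence, with $\sigma=|\cG|$,
\begin{equation}\label{eq:sizes}
\begin{gathered}
\int\big(\norm g_\infty+\norm{g_x}_{\W{1,1}}+\norm{\gamma_t}_1+\norm{\beta_t}_{\W{1,1}}\big)\,dt\le C\sigma,\\
\sup_t\norm{\beta(t)}_{\W{1,1}}+(1+T/\eps)\norm\beta_\infty\le C\sigma .
\end{gathered}
\end{equation}
In addition, $|\gamma(t,x)|\le\bar\gamma(x):=|\gamma(0,x)|+\int|\gamma_t(t',x)|\,dt'$, and $\norm{\bar\gamma}_1\le\sigma$.

Duhamel's formula gives a unique local solution, with $u_x\in\Ck0([0,\tau];\W{2,1})$ and $u_t\in\Ck0([0,\tau];\W{1,1})$. It depends differentiably on the datum, and $u^0=u(t,-\infty)$ is independent of $t$. The solution can be continued as long as
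\begin{equation}\label{eq:boot}
\norm{u_x(t)}_{\W{1,1}}\le\eta .
\end{equation}
Assume \eqref{eq:boot} on $[0,\tau]$, so that Lemma~\ref{lem:frame} applies.

\emph{2. Removing the steady part.} By \eqref{eq:frame},
\begin{equation}\label{eq:diag}
(A-\partial_x)\sum z_ir_i=\sum(J_iz_i)\,r_i .
\end{equation}
If $\det Df\neq0$ on $\Omega$, then $|\mu_i|\ge3\kappa$. So $A-\partial_x\colon\W{1,1}\to\Lu$ is invertible, and the kernel of its inverse is bounded by $Ce^{-3\kappa|x-y|}$. In this case set $b=(A-\partial_x)^{-1}\gamma$. Otherwise set $b=0$. Since $(A-\partial_x)b_t=\gamma_t-A_tb$,
\begin{equation}\label{eq:b}
\begin{gathered}
|b|+E*|b|\le C\,E*\bar\gamma,\qquad\norm b_{\W{1,1}}\le C\sigma,\\
\norm{b_t}_1\le C\norm{\gamma_t}_1+C\int|u_t|\,|b|\,dx .
\end{gathered}
\end{equation}
Define
\[
V=u_x-\beta-b,\qquad W=AV-V_x,\qquad\cM h=h_t+(Ah-h_x)_x .
\]
Then $W=f(u)_x-u_{xx}-\gamma-(A\beta-\beta_x)$, and \eqref{eq:visc} reads $u_t=g-W$. Differentiating $V$ and this expression for $W$ in time, we obtain
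\begin{equation}\label{eq:VW}
\cM V=g_x-\beta_t-b_t,\qquad\cM W=(Ag-g_x)_x-\gamma_t-(A\beta-\beta_x)_t .
\end{equation}

\emph{3. The linear estimate.} Let $h=\sum z_ir_i\in\Ck0([0,\tau];\W{1,1})$ have $\cM h\in\Lu([0,\tau]\times\R)$, and put $[h]=\sum[z_i]_i$. By \eqref{eq:diag},
\begin{equation}\label{eq:comp}
\sum\big(z_{i,t}+(J_iz_i)_x\big)\,r_i=\cM h-\sum\big(z_i\,r_{i,t}+J_iz_i\;r_{i,x}\big).
\end{equation}
In particular, $[h]$ is finite and depends continuously on $\tau$. Write $V=\sum v_jr_j$ and $W=\sum w_jr_j$, so that $w_j=J_jv_j$, and set $\cN=[V]+[W]$. By \eqref{eq:kernel},
\[
\big|z_i\,r_{i,t}+J_iz_i\;r_{i,x}\big|(x)\le C\int E(x-y)\,\big|z_i(x)\,u_t(y)+J_iz_i(x)\,u_x(y)\big|\,dy .
\]
The vector inside the last modulus equals
\[
\sum_j\big(J_iz_i(x)\,v_j(y)-z_i(x)\,w_j(y)\big)\,r_j(y)+z_i(x)\,g(y)+J_iz_i(x)\,(\beta+b)(y).
\]
Integrate in $t,x,y$. By \eqref{eq:bil}, the sum contributes at most $C\cN[h]$. By \eqref{eq:mass} and \eqref{eq:sizes}, the terms with $g$ and $\beta$ contribute at most $C\sigma[h]$. So does the term with $b$, by \eqref{eq:cross} and \eqref{eq:b}. Thus \eqref{eq:comp} gives
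\begin{equation}\label{eq:lin}
[h]\le C\big(\norm{h(0)}_1+\norm{\cM h}_1\big)+C\,(\cN+\sigma)\,[h].
\end{equation}

\emph{4. The bound on the variation.} Since $u_t=g-W$, the estimates \eqref{eq:mass}, \eqref{eq:cross}, \eqref{eq:sizes} and \eqref{eq:b} give
\[
\iint|u_t|\,(|\beta|+|b|)\,dx\,dt\le C\sigma\,(\sigma+\cN).
\]
By \eqref{eq:VW}, it follows that $\norm{\cM V}_1+\norm{\cM W}_1\le C\sigma(1+\cN)$. Let $m=\norm{w'}_1+\norm{w''}_1+\sigma\le2\delta$. Applying \eqref{eq:lin} to $V$ and $W$, we get
\[
\cN\le C\,(m+\sigma\cN+\cN^2).
\]
The same holds on every smaller time interval, and $\cN\le Cm$ when $\tau=0$. By continuity in $\tau$, for small $\delta$ we obtain $\cN\le Cm$. Since $V_x=AV-W$, we deduce $\norm{u_x}_{\W{1,1}}\le Cm\le\eta/2$. Hence \eqref{eq:boot} persists up to the final time. This proves all the assertions but \eqref{eq:vlip}.

\emph{5. Stability.} If $|w-\tilde w|>4\delta$ somewhere, then $|w-\tilde w|\ge2\delta$ everywhere. Each solution stays within $C\delta$ of its datum, so in this case \eqref{eq:vlip} follows from a pointwise bound. Otherwise the segment from $w$ to $\tilde w$ lies in $\cB^\eps(5\delta)$. As in \cite{BB}, we estimate the derivative $h$ of the solution along this segment. It solves
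\[
\cM h=D^2f(u)(h,\beta),\qquad h(0)=\tilde w-w .
\]
Still in the rescaled variables, let $0\le\chi\le1$ be smooth, equal to $1$ on $I$, and zero at distance at least $1$ from $I$. Let $h_1,h_2$ solve the same linear equation with data $\chi h(0)$ and $(1-\chi)h(0)$. By \eqref{eq:sizes}, $\norm{\cM h_1}_1\le C\sigma[h_1]$. So \eqref{eq:lin} gives
\[
\norm{h_1(t)}_1\le C\norm{w-\tilde w}_{\Lu(I)}+C .
\]
For $h_2$, fix $t$ with $I_t\neq\emptyset$ and put $e(x)=\exp(-\dist(x,I_t))$. Multiply the equation by $e\,h_2$ and integrate by parts. Since $|e'|\le e$ and $A,\beta$ are bounded, Young's inequality gives $\frac d{ds}\int e|h_2|^2\le\hat\lambda\int e|h_2|^2$, provided $\hat\lambda$ was chosen large enough. Initially this integral is at most $C\exp(-\hat\lambda t)$. Hence $\norm{h_2(t)}_{\Lu(I_t)}\le C|I|^{1/2}$. Integrating along the segment and undoing the rescaling, we obtain \eqref{eq:vlip}.
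\end{proof}

\begin{lemma}\label{lem:vtan}
Let $|\cG|\le\delta$, and let $w^\eps\in\cB^\eps(\delta)$ converge to $w$ in $\Lu_{loc}$ along a sequence $\eps\to0$. Then $S^\eps_\theta w^\eps\to S_\theta w$ in $\Lu_{loc}$ and, for $\tau\in[0,T[$,
\[
\limsup_{\eps\to0}\norm{P^\eps(\tau+\theta,\tau)w^\eps-S^\eps_\theta w^\eps-\theta\,\cG(\tau,w)}_1=o(\theta)\qquad\text{as }\theta\to0+ .
\]
\end{lemma}

\begin{proof}
For the first claim, \eqref{eq:vlip} with $\cG=0$ allows us to replace $w^\eps$ by the mollification of $w$ at scale $\eps$. Its $\Lu$ distance from $w$ is at most $C\eps$, so Proposition~\ref{prop:BB} applies.

Fix $\psi\in\Ck\infty_c$, and set $u^\eps(t)=P^\eps(t,\tau)w^\eps$ and $v=u^\eps-(t-\tau)\psi$. For small $t-\tau$ we have $v(t)\in\cB(C\delta)$. Moreover $v_t+f(v)_x=\eps v_{xx}+k$, with
\begin{align*}
k={}&\big[g^\eps+\gamma^\eps+Df(u^\eps)\beta^\eps-\eps\beta_x^\eps-\cG(\tau,w)\big]+\big[\cG(\tau,w)-\psi\big]\\
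&+\big(f(v)-f(u^\eps)\big)_x+\eps\,(t-\tau)\,\psi'' .
\end{align*}
The second line is $O(t-\tau)$ in $\Lu$, uniformly in $\eps$. Consider the first bracket. The mollified data converge in $\Lu$ uniformly in $t$, and $\eps\norm{\beta^\eps_x}_1\le C\sqrt\eps$. By \eqref{eq:vtime} and the boundedness of $\beta$, $\norm{(Df(u^\eps(t))-Df(w^\eps))\beta(\tau)}_1=O(t-\tau)$. Finally, $Df(w^\eps)\beta(\tau)\to Df(w)\beta(\tau)$ in $\Lu$. So the supremum over $[\tau,\tau+\theta]$ of the $\Lu$ norm of the first bracket vanishes as $\eps\to0$ and then $\theta\to0$.

By \eqref{eq:err}, the limsup in the statement is at most $C\theta\norm{\cG(\tau,w)-\psi}_1+o(\theta)$. Since $\psi$ is arbitrary, the proof is complete.
\end{proof}

\subsection{A Prescribed Forcing}

Throughout this paragraph, $|\cG|\le\delta$ and $\hat\lambda T\le\ell/8$.

\begin{theorem}\label{thm:exist}
For $w\in\cB_\ell(\delta)$, the equation $u_t+f(u)_x=\cG(t,u)$ has an admissible solution on $[0,T]$, with $u(0)=w$,
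\begin{equation}\label{eq:tv}
u(t)\in\cB_\ell(C\delta)\qquad\text{and}\qquad\tv(u(t))\le C\big(\tv(w)+|\cG|\big).
\end{equation}
It satisfies the entropy inequalities, and \eqref{eq:tangent} holds for every $\tau\in[0,T[$, with $k(\tau)=\cG(\tau,u(\tau))$.
\end{theorem}

\begin{proof}
Take the intervals $I^\alpha$ of Lemma~\ref{lem:cover}. Solve \eqref{eq:visc} with the data $w^{I^\alpha}$ mollified at scale $\eps$. By Theorem~\ref{thm:visc} and Helly's theorem, along one sequence $\eps\to0$ these solutions converge in $\Lu_{loc}$, for every $t$, to $\BV$ solutions $u^\alpha(t)\in\cB(C\delta)$. The sources converge in $\Lu$. Thus, for a convex entropy $\mathcal E$ with flux $\mathcal Q$, the usual computation gives $\mathcal E(u^\alpha)_t+\mathcal Q(u^\alpha)_x\le D\mathcal E(u^\alpha)\,\cG(t,u^\alpha)$. Apply Lemma~\ref{lem:vtan} to the viscous solutions at time $\tau$. By Fatou's lemma, each $u^\alpha$ satisfies \eqref{eq:tangent} for every $\tau$.

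By \eqref{eq:vlip}, $u^\alpha(t)=u^{\alpha'}(t)$ on $I_t^\alpha\cap I^{\alpha'}_t$. So we can set $u(t)=u^\alpha(t)$ on $I^\alpha_t$. This solution takes values in $\cB_\ell(C\delta)$ and satisfies \eqref{eq:tangent}. It is admissible by Proposition~\ref{prop:tangent}. By \eqref{eq:vtv},
\[
\tv(u(t))\le C\sum_\alpha\big(\tv(w;I^\alpha)+|\cG|\big)\le3C\,\tv(w)+C\Big(1+\frac{\tv(w)}\delta\Big)|\cG| .
\]
Since $|\cG|\le\delta$, this gives \eqref{eq:tv}.
\end{proof}

For a map $w\colon[0,T]\to\cB_\ell(\delta)$, Lipschitz in the $\Lu$ distance, define its \emph{defect} on an interval $I$ by
\[
d_w(s;I)=\liminf_{\theta\to0+}\frac1\theta\norm{w(s+\theta)-S_\theta w(s)-\theta\,\cG(s,w(s))}_{\Lu(I)} .
\]
If $w$ is an admissible solution with source $k$, Proposition~\ref{prop:tangent} gives
\begin{equation}\label{eq:defect}
d_w(s;I)=\norm{k(s)-\cG(s,w(s))}_{\Lu(I)}\qquad\text{for a.e.\ }s .
\end{equation}

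\begin{theorem}\label{thm:stab}
Let $w,\tilde w\colon[0,T]\to\cB_\ell(\delta)$ be Lipschitz, and let $I=\R$ or $|I|\le\ell$. Assume $d_w(s;I)+d_{\tilde w}(s;I)\le d(s)$ a.e., with $d$ integrable. Then, for $t\in[0,T]$,
\[
\norm{w(t)-\tilde w(t)}_{\Lu(I_t)}\le C\norm{w(0)-\tilde w(0)}_{\Lu(I)}+C\int_0^td(s)\,ds .
\]
\end{theorem}

\begin{proof}
First let $|I|\le\ell$. Let $w^\eps(s)$ be the mollification of $w(s)^I$ at scale $\eps$. For $s\in[0,t]$, set
\[
\Theta(s)=\limsup_{\eps\to0}\norm{P^\eps(t,s)w^\eps(s)-w(t)}_{\Lu(I_t)},
\]
so that $\Theta(t)=0$. By $P^\eps(t,s)=P^\eps(t,s+\theta)P^\eps(s+\theta,s)$ and \eqref{eq:vlip},
\[
|\Theta(s+\theta)-\Theta(s)|\le C\limsup_{\eps\to0}\norm{P^\eps(s+\theta,s)w^\eps(s)-w(s+\theta)}_{\Lu(I_{s+\theta})} .
\]
Hence $\Theta$ is Lipschitz, by \eqref{eq:vtime}, and Lemma~\ref{lem:vtan} gives $|\Theta'(s)|\le C\,d_w(s;I)$ a.e. Define $\tilde\Theta$ in the same way from $\tilde w$. Using \eqref{eq:vlip} once more,
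\[
\norm{w(t)-\tilde w(t)}_{\Lu(I_t)}\le C\norm{w(0)-\tilde w(0)}_{\Lu(I)}+\int_0^t\big(|\Theta'|+|\tilde\Theta'|\big)\,ds ,
\]
which proves the claim. For $I=\R$, sum this inequality over the intervals $I^j=\,]j\ell/2,\ell+j\ell/2[$, $j\in\mathbb Z$. The $I^j_t$ cover $\R$, and $\sum_jd_w(s;I^j)\le2\,d_w(s;\R)$ by Fatou's lemma; likewise for $\tilde w$.
\end{proof}

\subsection{The Non Local Source}\label{sec:fixed}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C\ge1$ be the constant in \eqref{eq:tv}. Put $C_0=2C$ and $\delta_1=C\delta_0$, with $\delta_0$ so small that $\delta_1\le\delta_*/4$. Set $\sigma=\min\{\delta_0,M/C_0\}$.

\emph{1. The rough part can be made small.} Write $G=G_0+G_1+Df(u)H$. Under \textbf{(G1)} we take $G_0=H=0$, and under \textbf{(G2)} we take $G_1=0$. Choose $\psi_1,\psi_2\in\Ck\infty_c$ with
\[
\norm{G_1(\bar u)-\psi_1}_1+\norm{H(\bar u)-\psi_2}_1\le\sigma/4 .
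\]
Replace $G_0,G_1,H$ by $G_0+\psi_1+Df(u)\psi_2$, $G_1-\psi_1$ and $H-\psi_2$. This leaves $G$ unchanged. Let $L_0$ be the Lipschitz constant of the new $G_0$, let $L_1$ be the sum of those of $G_1$ and $H$, and let $L_2=\sup\tv(G_0(u))+\sup\norm{H(u)}_\infty$. These numbers are finite. Put $r=\sigma/(4L_1)$, which is $+\infty$ if $L_1=0$. If $\norm{u-\bar u}_1\le r$, then $\norm{G_1(u)}_1+\norm{H(u)}_1\le\sigma/2$.

\emph{2. A fixed point.} Fix such a $u\in\cD$. Let $X$ be the set of maps $w\colon[0,T]\to\widehat\cD$ with $w(0)=u$ and Lipschitz constant at most $\Lambda$. It is a non empty closed subset of $\Ck0([0,T];\Lu)$. For $w\in X$, the forcing $\cG_w=(G_0(w),G_1(w),H(w))$ satisfies
\[
|\cG_w|\le\sigma/2+T(L_1\Lambda+L_2).
\]
Suppose that this is at most $\sigma$, and that $\hat\lambda T\le\ell/8$. Theorem~\ref{thm:exist} then gives an admissible solution $\Phi w$ with forcing $\cG_w$ and datum $u$. It is unique in $\cB_\ell(\delta_1)$ by Theorem~\ref{thm:stab}, and takes values in $\widehat\cD$ by \eqref{eq:tv}. By the equation,
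\[
\Lip(\Phi w)\le CM+\norm{G_0(u)}_1+C(L_0+L_1)\Lambda T .
\]
For $w,\tilde w\in X$, by \eqref{eq:defect} the defect of $\Phi\tilde w$ relative to $\cG_w$ is at most $C(L_0+L_1)\norm{w(s)-\tilde w(s)}_1$. So Theorem~\ref{thm:stab} gives
\[
\sup_t\norm{\Phi w-\Phi\tilde w}_1\le C(L_0+L_1)\,T\,\sup_t\norm{w-\tilde w}_1 .
\]
Take $\Lambda=2(CM+\norm{G_0(u)}_1)$, and then $T$ such that
\[
C(L_0+L_1)T\le1/2,\qquad T(L_1\Lambda+L_2)\le\sigma/2,\qquad\hat\lambda T\le\ell/8 .
\]
This $T$ can be chosen independent of $u$, because either $L_1=0$, or $r$ is finite and $\Lambda$ is bounded. Now $\Phi$ is a contraction on $X$. Call $t\mapsto F_tu$ its fixed point. Theorem~\ref{thm:exist} yields (1) and (4). The second estimate in (3) follows from $\norm{G_0(u)}_1\le\norm{G_0(0)}_1+L_0\norm u_1$.

\emph{3. Stability and uniqueness.} Let $\cG$ be the forcing associated with the fixed point, so that $t\mapsto F_tu$ has zero defect. Let $w$ be as in \eqref{eq:dep}, with $\delta_*$ small enough for both fluxes. By Proposition~\ref{prop:tangent} applied to $\tilde f$, and by \eqref{eq:flux}, for a.e.\ $s$
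\begin{align*}
d_w(s;\R)\le{}&\tilde CM\,\|Df-D\tilde f\|_\infty+\|G(w(s))-\tilde G(w(s))\|_1\\
&+C(L_0+L_1)\norm{F_su-w(s)}_1 .
\end{align*}
Theorem~\ref{thm:stab} and Gr\"onwall's lemma give \eqref{eq:dep}. With $\tilde f=f$ and $\tilde G=G$, we obtain (2) and the first estimate in (3). If in (2) $\ell$ is replaced by a smaller $\ell'$, repeat the argument on consecutive time intervals of length $\ell'/(8\hat\lambda)$.
\end{proof}

\subsection{Consequences of Resonance}

\begin{proof}[Proof of (1) in Theorem~\ref{thm:res}]
Let $r_*$ be a unit vector with $Df(u_*)r_*=0$. For $j\ge1$, let $I^j=\,]2^{-j},2^{1-j}[$. Choose a power of two $h_j\le4^{-j}$ such that $8^jh_j\le\omega(h_j)$, and define
\[
g_j(x)=8^j\dist(x,2h_j\mathbb Z)\,\chi_{I^j}(x)\,r_*,\qquad g=\sum_jg_j .
\]
By concavity, $|g_j(x)-g_j(y)|\le8^j\min\{|x-y|,h_j\}\le\omega(|x-y|)$. Since $g=(\sup_j|g_j|)\,r_*$, the function $g$ also has modulus $\omega$.

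Suppose that $u\colon[0,T]\to\widehat\cD$ is an admissible solution. Note that $\tv(g_j)=4^j$. Put $T_j=4^{-j}\delta_*$, and take $j$ large. On $[0,T_j]$, the forcing $\cG=(g_j,0,0)$ has $|\cG|=\delta_*$. By \eqref{eq:defect}, $u$ has zero defect on $I^j$.

The function $w(t)=u_*+t\,g_j$ lies in $\cB(\delta_*)$ and has no jumps. By \eqref{eq:defect}, its defect is at most
\[
\norm{Df(w)w_x}_1=\norm{(Df(w)-Df(u_*))\,w_x}_1\le C\,T_j\,8^jh_j .
\]
Set $J=I^j_{T_j}$, an interval of length $2^{-j}(1-o(1))$. Theorem~\ref{thm:stab} gives
\[
\norm{u(T_j)-w(T_j)}_{\Lu(J)}\le C\,T_j^2\,8^jh_j\le C\,2^{-j}h_j .
\]
The mean of $|w(T_j,x+h_j)-w(T_j,x)|$ over a period is $T_j8^jh_j/2$. Therefore
\[
\tv(u(T_j);J)\ge\frac1{h_j}\int_{J\cap(J-h_j)}|u(T_j,x+h_j)-u(T_j,x)|\,dx\ge\frac{\delta_*}2-o(1).
\]
For large $j$ this contradicts $\tv_\ell(u(T_j))\le\delta_1\le\delta_*/4$.
\end{proof}

\begin{proof}[Proof of (2) in Theorem~\ref{thm:res}]
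Let $\zeta$ be a unit left null vector of $Df(u_*)$. The Weierstrass function
\[
a(x)=\sum_{j\ge0}2^{-\alpha j}\sin(2^{j+1}\pi x)
\]
is $\alpha$-H\"older and vanishes at $0$ and $1$. Put $g=a\,\chi_{[0,1]}\,\zeta$, and suppose that $u$ is a $\BV$ solution on $[0,T]$. In this proof, constants may depend on $u$ and $\alpha$.

The function $\phi(v)=\zeta\cdot f(v)$ has $D\phi(u_*)=0$. So, on the range of $u$,
\[
|\phi(v)-\phi(v')|\le C\,(|v-u_*|+|v'-u_*|)\,|v-v'| .
\]
Fix $t\in\,]0,T]$, and let $p(x)$ be the supremum of $|u(s,x)-u_*|$ over the rational $s\in[0,t]$. For $0=s_0<\dots<s_N\le t$,
\[
\int_0^1\max_i|u(s_i,x)-u_*|\,dx\le\sum_i\norm{u(s_{i+1})-u(s_i)}_1\le Ct .
\]
Hence $\int_0^1p\le Ct$. By continuity in $\Lu$, $|u(s)-u_*|\le p$ a.e.\ for every $s\le t$. The function $\Psi(x)=\int_0^t\phi(u(s,x))\,ds$ thus satisfies
\[
|\Psi(x+h)-\Psi(x)|\le C\,\big(p(x)+p(x+h)\big)\int_0^t|u(s,x+h)-u(s,x)|\,ds .
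\]
By the Cauchy--Schwarz inequality and the bound on $\tv(u(s))$,
\[
\int_0^{1-h}\left|\frac{\Psi(x+h)-\Psi(x)}h\right|^{1/2}dx\le Ct .
\]
On $]0,1[$, the equation gives $\Psi'=t\,(a-a^t)$, where $a^t=\zeta\cdot(u(t)-u_*)/t$. Letting $h\to0$, by Fatou's lemma we get
\[
\int_0^1|a-a^t|^{1/2}\,dx\le C\sqrt t,\qquad\text{while}\qquad\tv(a^t)\le C/t .
\]
Consequently,
\[
\int_0^{1-h}|a(x+h)-a(x)|^{1/2}\,dx\le C\sqrt t+C\sqrt{h/t} .
\]
With $t=\sqrt h$, the right hand side is at most $Ch^{1/4}$.

Now take $h=2^{-j-1}$. Testing against $\sin(2^{j+1}\pi x)$ gives $\int_0^1|a(x+h)-a(x)|\,dx\ge h^\alpha$. Since $|a(x+h)-a(x)|\le Ch^\alpha$, for large $j$ we obtain
\[
\int_0^{1-h}|a(x+h)-a(x)|^{1/2}\,dx\ge h^{\alpha/2}/C .
\]
As $\alpha<1/2$, this is a contradiction.
\end{proof}

\end{document}
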